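\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\gh}{g_{\mathrm{hyp}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}

\title[Entropy along the Ricci flow near a hyperbolic metric]{A short proof that topological entropy decreases along the Ricci flow near a hyperbolic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Manning, Butt, Erchenko and Humbert proved that topological entropy strictly decreases along the normalized Ricci flow of a non-hyperbolic metric close to a hyperbolic one, in every dimension $n\geq3$. We give a short proof of their theorem and of the accompanying stability estimate. The Riccati equation shows that the rate of decrease is a variance, up to a cubic error. An integration by parts in an ordinary differential equation bounds this variance from below. No second variation formula, representation theory or microlocal analysis is needed.
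\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq3$ with a \emph{hyperbolic metric} $\gh$, that is, a metric of constant negative curvature. Besson, Courtois and Gallot \cite{BCG} showed that $\gh$ minimizes the topological entropy $\htop$ of the geodesic flow among metrics of the same volume. Ye \cite{Ye} showed that metrics near $\gh$ converge to a hyperbolic metric under Hamilton's \emph{normalized Ricci flow} (NRF) \cite{Ham},
\begin{equation}\label{eq:NRF}
\partial_tg_t=-2\Ric_{g_t}+\frac2n\,\overline{\mathrm{Scal}}(g_t)\,g_t,\qquad g_0=g,
\end{equation}
where $\overline{\mathrm{Scal}}$ is the average scalar curvature. Manning \cite[Question 5]{Man} asked whether the entropy decreases all along this flow, and Butt, Erchenko and Humbert \cite[Theorem 1.1]{BEH} proved that it does. The purpose of this paper is to give a simpler proof of their result. All metrics are smooth, and we set
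\[
N=\lfloor 3n/2\rfloor+15.
\]

\begin{theorem}\label{thm:main}
Let $(M^n,\gh)$ be a closed hyperbolic manifold with $n\geq3$. There is $\epsilon>0$ with the following property. If $g$ is not hyperbolic and $\|g-\gh\|_{C^N}<\epsilon$, then the NRF starting from $g$ exists for all $t\geq0$, and $\frac{d}{dt}\htop(g_t)<0$ for all $t\geq0$.
\end{theorem}

\subsection{Related results}
On surfaces, Manning \cite{Man} proved monotonicity for every initial metric of non-constant negative curvature. In higher dimensions, Thompson \cite{Tho} obtained the sign of the derivative at $t=0$ for negatively curved metrics conformal to $\gh$.

The proof in \cite{BEH} computes the Hessian of the entropy derivative term by term. It simplifies and estimates the result using Flaminio's formula for the Hessian of $\htop$ and his representation-theoretic study of the covariance \cite{Fla}. It then applies the microlocal coercive estimate for the generalized X-ray transform \cite{GL,GKL}, following the scheme of Humbert \cite{Hum}. More recently, in work on scalar curvature, Wang and Zhu \cite[Sections 7 and 8]{WZ} showed that correlations of trace-free, divergence-free eigentensors satisfy a radial differential equation. They solved it by hypergeometric functions and expressed the variance through Gamma functions.

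\subsection{Stability estimate}
For $g$ near $\gh$, let $\phi_g$ be the diffeomorphism near the identity for which $\phi_g^*g$ is divergence-free with respect to $\gh$ (Lemma~\ref{lem:slice}). We deduce Theorem~\ref{thm:main} from the next estimate, in which $H^s$ is the $L^2$-Sobolev space of order $s$.

\begin{theorem}\label{thm:stab}
Let $(M^n,\gh)$ be a closed hyperbolic manifold with $n\geq3$. There are $\epsilon,c>0$ such that, whenever $\|g-\gh\|_{H^N}<\epsilon$, the NRF starting from $g$ satisfies
\[
\frac{d}{dt}\Big|_{t=0}\htop(g_t)\leq-c\,\|\phi_g^*g-c_g\gh\|_{H^1}^2
\]
for some constant $c_g>0$.
\end{theorem}

This contains \cite[Theorem 1.3]{BEH}, which has the $H^{-1/2}$-norm on the right-hand side.

\subsection{Strategy of the proof}
As in \cite{Man,Tho,BEH}, we start from the Katok--Knieper--Weiss formula. It says that the derivative of $\log\htop$ along the NRF is $-\Phi(g)$, where $\Phi(g)$ is the integral of the Ricci curvature against the Liouville measure minus its integral against the measure of maximal entropy. There are two steps.

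In Section~\ref{sec:Phi}, we use that these two measures are equilibrium states of the same flow. By the Riccati equation, the difference of their potentials is cohomologous, to first order, to half the Ricci curvature. This is the very function being integrated, so the first-order variation of equilibrium states produces a square:
\begin{equation}\label{eq:intro}
\Phi(\gh+S)=\tfrac18\Var(\pi_2^*LS)+O(\|S\|_{C^5}^3).
\end{equation}
Here $L$ is a shifted Lichnerowicz Laplacian. The leading term agrees with the Hessian found in \cite[Section 4]{BEH}. The tools in this step are familiar: the traced Riccati equation is central to \cite{Man,Tho}, and its linearization is combined with thermodynamic formalism in \cite{Fla}. Applying them directly to $\Phi$ gives the leading term and the remainder at once.

In Section~\ref{sec:var}, we bound the variance from below. We give a quick derivation of the radial equation of \cite{WZ}. We do not have to solve it, because one integration by parts gives the bound we need. This takes the place of both Flaminio's estimates and the X-ray transform.

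In Section~\ref{sec:proofs}, the cubic error is absorbed by interpolation, as in \cite{GKL,Hum,BEH}, and we pass from $t=0$ to all times. No result of \cite{BEH,Fla,GL,Hum,WZ} is used in the proofs.

\section{Preliminaries}

We rescale $\gh$ to have curvature $-1$. For a negatively curved metric $g$, we write $S^gM$ for the unit tangent bundle, $\varphi^g_t$ for the geodesic flow, $X_g$ for its generator and $m_g$ for the Liouville probability measure. Objects without the label $g$ belong to $\gh$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $(M,\gh)$. A symmetric $2$-tensor $A$ defines the function $\pi_2^*A(v)=A(v,v)$ on unit vectors, and
\begin{equation}\label{eq:mean}
\int_{S^gM}\pi_2^*A\,dm_g=\frac1{n\Vol_g(M)}\int_M\tr_gA\,d\vol_g.
\end{equation}

\subsection{Topological entropy and equilibrium states}\label{sec:thermo}
The \emph{pressure} of a H\"older function $\psi$ on $S^gM$ is the supremum of $h_\nu+\int\psi\,d\nu$ over invariant probability measures $\nu$, where $h_\nu$ is the entropy of $\nu$. It is attained by exactly one measure, the \emph{equilibrium state} of $\psi$. The measure of maximal entropy $\mu_g$ is the equilibrium state of the constant $-\htop(g)$. The measure $m_g$ is the equilibrium state of minus the infinitesimal unstable Jacobian. Both of these potentials have pressure zero \cite{BR}. For $\gh$, the entropy is $n-1$, and $\mu=m$ is mixing. Along a smooth path of negatively curved metrics, the formula of Katok, Knieper and Weiss \cite{KKW} reads
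\begin{equation}\label{eq:KKW}
\frac d{dt}\htop(g_t)=-\frac{\htop(g_t)}2\int_{S^{g_t}M}\pi_2^*(\partial_tg_t)\,d\mu_{g_t}.
\end{equation}

We perturb potentials only for the fixed flow $\varphi_t$. Let $0<\alpha<1$, and let $\nu_w$ be the equilibrium state of $w\in C^\alpha(SM)$. The pressure is analytic on $C^\alpha(SM)$, its differential at $w$ is $\nu_w$, and its Hessian at $0$ is the \emph{covariance}; see \cite[Chapter 4]{PP} and, for flows, \cite[Section 3]{BCLS}. For functions of mean zero, the covariance is
\[
\Cov(b,w)=\lim_{T\to\infty}\frac1T\int_{SM}\Big(\int_0^Tb\circ\varphi_t\,dt\Big)\Big(\int_0^Tw\circ\varphi_t\,dt\Big)dm,
\]
and in general one first subtracts the means. It is a bounded symmetric bilinear form on $C^\alpha(SM)$. It vanishes if one argument is a constant or a \emph{coboundary}, meaning the derivative of a continuous function along the flow. We put $\Var(b)=\Cov(b,b)$. Adding a constant to $w$ does not change $\nu_w$. So if $w$ lies within a small distance $\delta$ of a constant in $C^\alpha$, Taylor's formula gives
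\begin{equation}\label{eq:response}
\int b\,d\nu_w=\int b\,dm+\Cov(b,w)+O(\delta^2\|b\|_{C^\alpha}).
\end{equation}

\subsection{Structural stability}\label{sec:ss}
Suppose that $\eta=\|g-\gh\|_{C^5}$ is small, and let $\iota\colon SM\to S^gM$ be the radial projection. We use the structural stability theorem with differentiable dependence on the flow (\cite[Appendix A]{LMM}, \cite[Proposition 2.2]{KKPW}). For some $\alpha\in(0,1)$ independent of $g$, it provides a homeomorphism $\Psi\colon SM\to S^gM$ and a positive function $a$ on $SM$ such that
\[
\Psi(\varphi_tv)=\varphi^g_{\int_0^ta(\varphi_sv)\,ds}(\Psi(v)),\qquad \|a-1\|_{C^\alpha}+d_{C^\alpha}(\iota^{-1}\circ\Psi,\mathrm{id})\leq C\eta.
\]
For a function $f$ on $S^gM$, set $\widehat f=a\cdot(f\circ\Psi)$. Then
\begin{equation}\label{eq:hat}
\|\widehat f\|_{C^\alpha}\leq C\|f\|_{C^1},\qquad \|\widehat f-f\circ\iota\|_{C^\alpha}\leq C\eta\|f\|_{C^2},\qquad \widehat{X_gf}=X(f\circ\Psi).
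\end{equation}
Invariant probability measures of the two flows correspond bijectively, $\nu\mapsto\nu^g$, with
\begin{equation}\label{eq:abramov}
\int f\,d\nu^g=\frac{\int\widehat f\,d\nu}{\int a\,d\nu},\qquad h_{\nu^g}=\frac{h_\nu}{\int a\,d\nu},
\end{equation}
the second identity being Abramov's formula. It follows that $\htop(g)=n-1+O(\eta)$. It also follows that if $\psi\in C^1(S^gM)$ has pressure zero, then its equilibrium state is $(\nu_{\widehat\psi})^g$. Indeed, $h_\nu+\int\widehat\psi\,d\nu$ has the same sign as $h_{\nu^g}+\int\psi\,d\nu^g$ for every $\nu$.

\subsection{Symmetric tensors}
Let $D$ be the symmetrized covariant derivative on $1$-forms, and let $D^*=-\tr\nabla$ be its adjoint. For a $1$-form $p$, the function $\pi_2^*Dp$ is a coboundary, since it is the derivative of $v\mapsto p(v)$ along the flow. A symmetric $2$-tensor $A$ is \emph{divergence-free} if $D^*A=0$, and is \emph{TT} if moreover $\tr A=0$. It has \emph{zero mean} if $\int_M\tr A\,d\vol=0$. Every smooth symmetric $2$-tensor has a York decomposition \cite[Lemma 4.57]{Bes}
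\begin{equation}\label{eq:york}
S=S^{TT}+u\gh+Dp,
\end{equation}
where $S^{TT}$ is TT, $u$ is a function, $p$ is a $1$-form, and all three are smooth.

The following form of Ebin's slice theorem \cite{Ebin} is enough for us.

\begin{lemma}\label{lem:slice}
If $g$ is close to $\gh$ in $H^N$, there is a unique diffeomorphism $\phi_g$ near the identity with $D^*(\phi_g^*g)=0$. It is smooth, and $\|\phi_g^*g-\gh\|_{H^{N-1}}\leq C\|g-\gh\|_{H^N}$.
\end{lemma}

\begin{proof}
For a small vector field $Z$, let $\phi(x)=\exp_xZ(x)$. The map $(Z,g)\mapsto\phi^*g$ is $C^1$ from $H^N\times H^N$ to $H^{N-1}$. At $(0,\gh)$, the derivative of $D^*(\phi^*g)$ in $Z$ is $2D^*D$. This operator is elliptic and self-adjoint, and it is injective because $\gh$ has no nonzero Killing field. The implicit function theorem gives $\phi_g$ and the estimate. Smoothness follows from elliptic regularity.
\end{proof}

\subsection{Curvature tensors}
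Put $E_g=\Ric_g+(n-1)g$, so that $E_{\gh}=0$. Let $\Delta_L$ be the Lichnerowicz Laplacian of $\gh$, and define
\[
LA=\Delta_LA+2(n-1)A=\nabla^*\nabla A-2A+2(\tr A)\gh.
\]
The first variation of the Ricci tensor \cite[Theorem 1.174]{Bes} gives
\begin{equation}\label{eq:dE}
d_{\gh}E(S)=\tfrac12LS-D\big(D^*S+\tfrac12\,d\tr S\big).
\end{equation}
On an Einstein manifold, the Lichnerowicz Laplacians commute with $\tr$, $D$ and $D^*$ \cite{Lic}. Hence $L$ preserves the TT tensors and the range of $D$. On conformal tensors,
\[
L(u\gh)=\big(\nabla^*\nabla u+2(n-1)u\big)\gh.
\]
On trace-free tensors, we have the Weitzenb\"ock identity (see \cite[Section 12.H]{Bes})
\[
\|\nabla A\|_{L^2}^2=\tfrac12\|\nabla_iA_{jk}-\nabla_jA_{ik}\|_{L^2}^2+\|D^*A\|_{L^2}^2+n\|A\|_{L^2}^2.
\]
Together, the last two formulas show that, on all symmetric $2$-tensors,
\begin{equation}\label{eq:koiso}
L\geq n-2\geq1.
\end{equation}
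This is where the assumption $n\geq3$ enters. Since $L$ is elliptic, we may and do take $\|A\|_{H^s}=\|L^{s/2}A\|_{L^2}$.

\section{Definition and expansion of the functional $\Phi$}\label{sec:Phi}

For a negatively curved metric $g$, define
\[
\Phi(g)=\int_{S^gM}\pi_2^*\Ric_g\,dm_g-\int_{S^gM}\pi_2^*\Ric_g\,d\mu_g.
\]
This functional is invariant under diffeomorphisms, and $\Phi(\lambda g)=\lambda^{-1}\Phi(g)$ for $\lambda>0$. By \eqref{eq:NRF}, \eqref{eq:mean} and \eqref{eq:KKW}, along the NRF we have
\begin{equation}\label{eq:deriv}
\frac d{dt}\htop(g_t)=-\htop(g_t)\,\Phi(g_t).
\end{equation}
In the rest of this section, $g=\gh+S$ with $\eta=\|S\|_{C^5}$ small, and $e=\pi_2^*E_g\in C^\infty(S^gM)$. Note that $\|e\|_{C^2}\leq C\eta$.

\subsection{The potential of the Liouville measure}
For pinched metrics the unstable bundle is $C^1$ \cite{HP}. The next lemma is a quantitative version of this fact.

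\begin{lemma}\label{lem:riccati}
There are functions $q,r$ on $S^gM$ with $\|q\|_{C^1}\leq C\eta$ and $\|r\|_{C^1}\leq C\eta^2$ such that
\begin{equation}\label{eq:riccati}
X_gq+2q+r+e=0,
\end{equation}
and such that $-(n-1)-q$ has pressure zero and equilibrium state $m_g$.
\end{lemma}

\begin{proof}
In this proof, all geometric objects are those of $g$. Consider $C^1$ fields $W$ on $S^gM$ such that $W(v)$ is a symmetric endomorphism of $v^\perp$. A prime denotes the covariant derivative along the flow. Let $R(v)$ be the Jacobi operator on $v^\perp$, and let $K=R+I$. Then $\tr K=e$ and $\|K\|_{C^1}\leq C\eta$.

Let $(\mathcal T_tW)(v)$ be the parallel transport of $W(\varphi^g_{-t}v)$ to $v$. Since $\|R\|\leq2$, Jacobi fields satisfy $\big|(|J|^2+|J'|^2)'\big|\leq3(|J|^2+|J'|^2)$. Thus $\|d\varphi^g_{-t}\|\leq e^{3t/2}$ for $t\geq0$. The derivative of parallel transport through a variation of geodesics is an integral of the curvature against the Jacobi field, so it is also $O(e^{3t/2})$. Therefore $\|\mathcal T_tW\|_{C^1}\leq Ce^{3t/2}\|W\|_{C^1}$, and
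\[
\mathcal GW=\int_0^\infty e^{-2t}\,\mathcal T_tW\,dt
\]
satisfies $\|\mathcal GW\|_{C^1}\leq C\|W\|_{C^1}$ and $(\mathcal GW)'+2\mathcal GW=W$. For small $\eta$, the map $V\mapsto-\mathcal G(K+V^2)$ is a contraction of a $C^1$-ball of radius $C\eta$. Its fixed point solves
\[
V'+2V+V^2+K=0.
\]
Taking traces gives \eqref{eq:riccati}, with $q=\tr V$ and $r=\tr V^2$.

The field $U=I+V$ solves the Riccati equation $U'+U^2+R=0$, and $U\geq\frac12I$. So the solutions of $J'=UJ$ are Jacobi fields that decay exponentially as $t\to-\infty$, and they form the unstable bundle. In the norm $|J|$, the infinitesimal unstable Jacobian is $\tr U=n-1+q$. The last assertion now follows from Section~\ref{sec:thermo}.
\end{proof}

\subsection{The leading term of $\Phi$}

\begin{proposition}\label{prop:expansion}
The expansion \eqref{eq:intro} holds, that is, $\Phi(g)=\frac18\Var(\pi_2^*LS)+O(\eta^3)$.
\end{proposition}

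\begin{proof}
Let $h=\htop(g)$, $\bar e=\int e\,dm_g$ and $b=\widehat e-\bar e\,a$. Then $\Phi(g)=-\int(e-\bar e)\,d\mu_g$ and $\|b\|_{C^\alpha}\leq C\eta$. By Section~\ref{sec:ss} and Lemma~\ref{lem:riccati}, we have $\mu_g=(\nu_{w_1})^g$ and $m_g=(\nu_{w_2})^g$, where
\[
w_1=-ha,\qquad w_2=-(n-1)a-\widehat q.
\]
Both potentials are $O(\eta)$-close to the constant $-(n-1)$ in $C^\alpha$. By \eqref{eq:abramov} and the choice of $\bar e$, we have $\int b\,d\nu_{w_2}=0$. So \eqref{eq:abramov} and \eqref{eq:response} give
\begin{equation}\label{eq:key}
-\Phi(g)\int a\,d\nu_{w_1}=\int b\,d\nu_{w_1}-\int b\,d\nu_{w_2}=\Cov(b,w_1-w_2)+O(\eta^3).
\end{equation}

Write $\equiv$ for equality up to a constant, a coboundary and a term of $C^\alpha$-norm $O(\eta^2)$. The numbers $\bar e$ and $n-1-h$ are $O(\eta)$, and $\|a-1\|_{C^\alpha}=O(\eta)$. Together with \eqref{eq:riccati} and \eqref{eq:hat}, this gives
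\[
b\equiv\widehat e,\qquad w_1-w_2=\widehat q+(n-1-h)a\equiv\widehat q\equiv-\tfrac12\widehat e.
\]
Moreover, by \eqref{eq:hat} and \eqref{eq:dE},
\[
\widehat e\equiv e\circ\iota=\frac{\pi_2^*E_g}{1+\pi_2^*S}\equiv\tfrac12\pi_2^*LS.
\]
The functions $b$, $w_1-w_2$ and $\pi_2^*LS$ all have $C^\alpha$-norm $O(\eta)$. Hence
\[
\Cov(b,w_1-w_2)=-\tfrac18\Var(\pi_2^*LS)+O(\eta^3).
\]
Since $\int a\,d\nu_{w_1}=1+O(\eta)$ and the variance is $O(\eta^2)$, the claim follows from \eqref{eq:key}.
\end{proof}

\section{Lower bound for the variance}\label{sec:var}

This section concerns only the metric $\gh$. Its goal is the following estimate.

\begin{proposition}\label{prop:coercive}
There is $c>0$ such that $\Var(\pi_2^*LS)\geq c\|S\|_{H^1}^2$ for every smooth divergence-free tensor $S$ of zero mean.
\end{proposition}

\subsection{The radial equation}

\begin{lemma}\label{lem:ode}
Let $d,\kappa>0$, and let $z$ be a smooth even function on $\mathbb R$ satisfying
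\[
z''+d\coth(t)\,z'+\kappa z=0\qquad(t>0).
\]
Then $|z|\leq|z(0)|$. If moreover $z(0)\geq0$ and $z,z'\to0$ as $t\to\infty$, then the improper integral $\int_0^\infty z\,dt$ converges and is at least $\frac d\kappa z(0)$.
\end{lemma}

\begin{proof}
The function $(z')^2+\kappa z^2$ is non-increasing on $[0,\infty)$, and $z'(0)=0$. This proves the first claim. Next, integrate the equation over $(0,\infty)$, and then integrate by parts using $z(0)-z(t)=O(t^2)$ at $0$:
\[
\kappa\int_0^\infty z\,dt=d\int_0^\infty\coth(t)\,\big(z(0)-z\big)'\,dt=d\,z(0)+d\int_0^\infty\frac{z(0)-z(t)}{\sinh^2t}\,dt.
\]
The last integral converges and is nonnegative, by the first claim.
\end{proof}

\subsection{The covariance of eigentensors}
We say that an eigentensor of $L$ has \emph{type $2$} if it is TT, and \emph{type $0$} if it equals $u\gh$ with $\int_Mu\,d\vol=0$. If $A$ has type $k$, then $\pi_2^*A$ has mean zero and is a spherical harmonic of degree $k$ on each fiber of $SM$. For $A$ and $B$ of the same type $k$, we have $\int\pi_2^*A\,\pi_2^*B\,dm=\gamma_k\langle A,B\rangle_{L^2}$, where $\gamma_k>0$ depends only on $k$, $n$ and $\Vol(M)$.

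\begin{lemma}\label{lem:eigen}
Let $A$ and $B$ be eigentensors of type $0$ or $2$, with $LA=\lambda A$. Then
\[
\Var(\pi_2^*A)\geq\frac c\lambda\|A\|_{L^2}^2,
\]
and $\Cov(\pi_2^*A,\pi_2^*B)=0$ whenever $\langle A,B\rangle_{L^2}=0$.
\end{lemma}

\begin{proof}
Let $k$ and $\ell$ be the types of $A$ and $B$. By symmetry, we may assume that $\ell\leq k$. The correlation
\[
F(t)=\int_{SM}\pi_2^*A(\varphi_tv)\,\pi_2^*B(v)\,dm(v)
\]
is smooth, and the substitution $v\mapsto-v$ shows that it is even. By mixing, $F$ and $F'$ tend to $0$ at infinity. The definition of the covariance gives
\begin{equation}\label{eq:GK}
\Cov(\pi_2^*A,\pi_2^*B)=\lim_{T\to\infty}2\int_0^T\Big(1-\frac tT\Big)F(t)\,dt.
\end{equation}

Lift everything to hyperbolic space, fix a point $x$, and define a function $f$ by
\[
f(\exp_xtv)=\sinh^k(t)\,\pi_2^*A(\varphi_tv)\qquad(v\in S_xM,\ t>0).
\]
We claim that $\nabla^*\nabla f=\beta f$, where $0<\beta\leq\lambda$ and $\beta$ does not depend on $x$. If $k=0$ and $A=u\gh$, then $f=u$. In this case $\beta=\lambda-2(n-1)$, which is positive because $u$ has mean zero. If $k=2$, then $f=A(Y,Y)$, where $Y=\nabla\rho$ and $\rho=\cosh d(x,\cdot)$. Since $\nabla Y=\rho\,\mathrm{Id}$, differentiating twice gives
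\[
-\nabla^*\nabla f=-(\nabla^*\nabla A)(Y,Y)-4\rho\,(D^*A)(Y)+2A(Y,Y)+2\rho^2\tr A=-(LA)(Y,Y).
\]
So $\beta=\lambda$, which is positive by \eqref{eq:koiso}. This proves the claim.

In polar coordinates at $x$, we have $-\nabla^*\nabla=\partial_t^2+(n-1)\coth(t)\,\partial_t-\sinh^{-2}(t)\,\Delta_{\mathbb S}$. Here $\Delta_{\mathbb S}$ is the nonnegative Laplacian of the sphere $S_xM$, and $\Delta_{\mathbb S}\pi_2^*B=\ell(\ell+n-2)\pi_2^*B$. Multiply the equation for $f$ by $\pi_2^*B(v)$, and integrate first over $v\in S_xM$ and then over $x\in M$. We find that $y=\sinh^k(t)\,F$ satisfies
\[
y''+(n-1)\coth(t)\,y'+\Big(\beta-\frac{\ell(\ell+n-2)}{\sinh^2t}\Big)y=0.
\]
If $k=2$ and $\ell=0$, then $y(0)=0$. Lemma~\ref{lem:ode} gives $y=0$, and hence $F=0$. If $k=\ell$, the equation becomes
\begin{equation}\label{eq:radial}
F''+(n-1+2k)\coth(t)\,F'+\kappa F=0,\qquad\kappa=\beta+k(k+n-1),
\end{equation}
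with $F(0)=\gamma_k\langle A,B\rangle_{L^2}$. (For $k=0$ this is the classical equation for spherical means, and for $k=2$ it is the equation of \cite[Section 7]{WZ}.) If $A$ and $B$ are orthogonal, then Lemma~\ref{lem:ode} again gives $F=0$. If $B=A$, then Lemma~\ref{lem:ode} and \eqref{eq:GK} give
\[
\Var(\pi_2^*A)=2\int_0^\infty F\,dt\geq\frac{2(n-1)\gamma_k}{\kappa}\|A\|_{L^2}^2.
\]
Finally, $\kappa\leq\lambda+2n+2\leq(2n+3)\lambda$ by \eqref{eq:koiso}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coercive}]
Decompose $S$ as in \eqref{eq:york}, and put $S'=S^{TT}+u\gh=S-Dp$. Since $S$ and $Dp$ have zero mean, $\int_Mu\,d\vol=0$. The operator $L$ is elliptic and self-adjoint, and it preserves the TT tensors and the conformal tensors of zero mean. Hence $S'=\sum_iA_i$, with convergence in $C^\infty$, where the $A_i$ are mutually orthogonal eigentensors of type $0$ or $2$. Let $\lambda_i$ be their eigenvalues. As $LDp$ lies in the range of $D$, the function $\pi_2^*LDp$ is a coboundary. Lemma~\ref{lem:eigen} therefore gives
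\[
\Var(\pi_2^*LS)=\Var(\pi_2^*LS')=\sum_i\lambda_i^2\Var(\pi_2^*A_i)\geq c\sum_i\lambda_i\|A_i\|_{L^2}^2=c\|S'\|_{H^1}^2.
\]
Since $D^*S=0$, we also have $\langle S,LDp\rangle_{L^2}=0$. Thus $\|S'\|_{H^1}^2=\|S\|_{H^1}^2+\|Dp\|_{H^1}^2\geq\|S\|_{H^1}^2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $c_g$ be the average of $\frac1n\tr(\phi_g^*g)$ over $(M,\gh)$, and set $S=c_g^{-1}\phi_g^*g-\gh$. Then $S$ is divergence-free and has zero mean. By Lemma~\ref{lem:slice}, $|c_g-1|+\|S\|_{H^{N-1}}\leq C\epsilon$. The number $\sigma=(N+1)/3$ exceeds $n/2+5$, so Sobolev embedding and interpolation give
\[
\|S\|_{C^5}^3\leq C\|S\|_{H^\sigma}^3\leq C\|S\|_{H^1}^2\|S\|_{H^{N-1}}\leq C\epsilon\|S\|_{H^1}^2.
\]
By Propositions~\ref{prop:expansion} and~\ref{prop:coercive},
\[
c_g\Phi(g)=\Phi(\gh+S)\geq(c-C\epsilon)\|S\|_{H^1}^2.
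\]
For small $\epsilon$, the constant $c-C\epsilon$ is positive, $c_g$ is close to $1$, and $\htop(g)$ is close to $n-1$. The theorem follows from \eqref{eq:deriv}.
\end{proof}

To apply this estimate at later times, we need the flow to stay near $\gh$. This is a form of the stability of hyperbolic metrics under the Ricci flow \cite{Ye}. We include the standard energy argument.

\begin{lemma}\label{lem:flow}
If $\|g-\gh\|_{H^N}$ is small enough, then the NRF starting from $g$ exists for all $t\geq0$. Each $g_t$ is isometric to a constant multiple of a metric $\tilde g$ with $\|\tilde g-\gh\|_{H^N}\leq\|g-\gh\|_{H^N}$.
\end{lemma}

\begin{proof}
Consider the strictly parabolic Ricci--DeTurck equation \cite{DeT}
\[
\partial_s\tilde g=-2E_{\tilde g}+\mathcal L_Z\tilde g,\qquad Z^k=\tilde g^{ij}(\tilde\Gamma^k_{ij}-\Gamma^k_{ij}),\qquad\tilde g|_{s=0}=g.
\]
By \eqref{eq:dE}, the difference $A=\tilde g-\gh$ satisfies $\partial_sA=-LA+Q$. Here $Q$ is a sum of contractions of $A\otimes\nabla^2A$, $\nabla A\otimes\nabla A$ and $A\otimes A$, with coefficients depending smoothly on $A$. Since $H^{N-1}$ is an algebra, $\|Q\|_{H^{N-1}}\leq C\|A\|_{H^N}\|A\|_{H^{N+1}}$ as long as $\|A\|_{H^N}$ is small. Thus
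\[
\frac12\frac d{ds}\|A\|_{H^N}^2\leq-\|A\|_{H^{N+1}}^2+\|Q\|_{H^{N-1}}\|A\|_{H^{N+1}}\leq-\big(1-C\|A\|_{H^N}\big)\|A\|_{H^{N+1}}^2.
\]
So $\|A\|_{H^N}$ is non-increasing if it is small at $s=0$. In particular $A$ stays small in $C^3$, and by parabolic regularity the solution exists for all $s\geq0$.

To obtain the NRF, pull $\tilde g$ back by the flow of $-Z$, multiply it by the factor $\theta(s)$ that keeps the volume constant, and change time by $dt=\theta\,ds$. The factor $\theta$ stays close to $1$, so $t$ ranges over all of $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $C^N$-norm controls the $H^N$-norm. By Lemma~\ref{lem:flow}, Theorem~\ref{thm:stab} therefore applies to every $g_t$, after a diffeomorphism and a rescaling. These operations do not change the sign of $\Phi$. So $\frac d{dt}\htop(g_t)<0$ unless $g_t$ is hyperbolic.

By Kotschwar's backward uniqueness theorem \cite[Theorem 1]{Kot}, two Ricci flows on a closed manifold that agree at one time also agree at all earlier times. If some $g_t$ were hyperbolic, the unnormalized Ricci flow starting from $g$ would thus be a homothetically expanding hyperbolic solution. Then $g$ would be hyperbolic, contrary to the hypothesis.
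\end{proof}

\end{document}
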